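\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Existence of nef-partitions for singular weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Fano and Calabi--Yau weighted complete intersections along which the defining
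hypersurfaces and the canonical class of the ambient space are Cartier. We prove that they admit
nef-partitions, however singular they are, whenever the Cartier index of~$\OO(1)$ is a prime power.
Index one is the theorem of Przyjalkowski and Shramov on smooth weighted complete intersections.
For every other index we construct quasi-smooth counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

The mirror constructions of Borisov~\cite{Bor} and Givental~\cite{Giv} for a complete intersection
in a toric variety both start from a nef-partition, which distributes the boundary divisors among
the defining equations. One therefore needs to know which complete intersections have a
nef-partition. In a weighted projective space this is an arithmetic question.

Let $X\subset\PP=\PP(a_0,\ldots,a_N)$ be a well formed weighted complete intersection of
multidegree $(d_1,\ldots,d_k)$. A \emph{nef-partition} for $X$ is a decomposition
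$\{0,\ldots,N\}=I_0\sqcup I_1\sqcup\ldots\sqcup I_k$ with
\[
 \sum_{i\in I_j}a_i=d_j,\qquad 1\le j\le k.
\]
The block $I_0$ then has total weight $i_X=\sum a_i-\sum d_j$.

For smooth Fano varieties $X$, nef-partitions were found in~\cite{Prz} for intersections of
Cartier divisors, in~\cite{PSnef} in codimension two, and in~\cite{Ovc} under restrictions on the
weights. Przyjalkowski and Shramov~\cite{PS} have now settled the smooth case: a nef-partition
exists whenever $X$ is a smooth Fano or Calabi--Yau variety, and $I_0$ can be made of weights equal
to~$1$. We know of no comparable result for singular~$X$. The recent papers~\cite{ACG,Ghi} on singular
Calabi--Yau complete intersections take a (generalized) nef-partition as part of the data.

In this paper we extend the theorem of~\cite{PS} to singular varieties. As in the work on effective
non-vanishing~\cite{PST,Yu}, we measure the singularities by the Cartier index of $\OO(1)$.
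For a point $P=(x_0:\ldots:x_N)$ of~$\PP$, put $r(P)=\gcd(a_i\mid x_i\ne0)$. This is the order of
the local class group of~$\PP$ at~$P$.

\begin{definition}
The \emph{Cartier index} $h(X)$ is the least common multiple of the numbers $r(P)$ for $P\in X$.
We call $X$ \emph{locally Cartier} if $K_\PP$ and the hypersurfaces defining $X$ are Cartier
divisors in a neighbourhood of~$X$, that is, if $h(X)$ divides $\sum a_i$ and all~$d_j$.
\end{definition}

Borisov's construction asks for these divisors to be Cartier on the whole ambient space, while we
ask for it only along~$X$. A smooth well formed $X$ avoids $\Sing\PP$
by~\cite[Proposition~2.11]{PSbounds}, so it is locally Cartier with $h(X)=1$.
We say that some positive integers form a \emph{chain} if they are totally ordered by divisibility.

\begin{theorem}\label{thm:main}
Let $X$ be a well formed locally Cartier Fano or Calabi--Yau weighted complete intersection, and
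let $h=h(X)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $h$ is equal to $1$ or to a power of a prime;
\item[(ii)] $X$ is quasi-smooth, and the numbers $r(P)$, $P\in X$, form a chain;
\item[(iii)] the numbers $\gcd(a_i,h)$, $0\le i\le N$, form a chain.
\end{enumerate}
Then $X$ has a nef-partition in which $I_0$ is a disjoint union of subsets of total weight~$h$.
\end{theorem}

For $h=1$ this is the theorem of~\cite{PS}, which our proof does not use. Conditions (i) and (ii)
are special cases of~(iii). In (i) and (iii) the variety need not be quasi-smooth, and the
dimension of its singular locus is not restricted. Condition~(iii) is best possible in the following sense.

\begin{theorem}\label{thm:sharp}
Let $R$ be a set of divisors of $h$ that contains $1$ and $h$ and is not a chain, and let $n\ge0$ be
an integer. Then there is a quasi-smooth well formed locally Cartier weighted complete
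intersection $X$ with $h(X)=h$, $i_X=nh$, and $\gcd(a_i,h)\in R$ for all~$i$, that has no
nef-partition.
\end{theorem}

Taking for $R$ the set of all divisors of $h$, we obtain the exact range of indices.

\begin{corollary}
Let $h\ge2$. All well formed locally Cartier Fano \textup{(}respectively, Calabi--Yau\textup{)} weighted
complete intersections of Cartier index $h$ have nef-partitions if and only if $h$ is a prime power.
\end{corollary}

Neither half of the locally Cartier condition can be dropped from Theorem~\ref{thm:main}, even when
$X$ is quasi-smooth and $h$ is prime; see Remarks~\ref{rem:cartier} and~\ref{rem:gorenstein}.

For $h>1$ the block $I_0$ need not contain a weight equal to~$1$. Nevertheless, our nef-partitions
still produce Laurent polynomials. Denote the constant term of a Laurent polynomial $f$ by~$[f]$.

\begin{corollary}\label{cor:LG}
Let $X$ be a Fano variety as in Theorem~\ref{thm:main}. Then $X$ has a Givental model, and this
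model is birational to a Laurent polynomial $f$ in $\dim X$ variables with
\begin{equation}\label{eq:period}
 \sum_{r\ge0}[f^r]\,t^r=\sum_{s\ge0}\frac{(i_Xs)!\,\prod_j(d_js)!}{\prod_i(a_is)!}\,t^{i_Xs}.
\end{equation}
\end{corollary}

For smooth $X$ this gives the weak Landau--Ginzburg model of~\cite{PS}. We do not discuss the
Gromov--Witten meaning of~\eqref{eq:period} for singular~$X$, or compactifications of~$f$.

Let us outline the proof of Theorem~\ref{thm:main}. We gather the weights into clusters whose sums
are divisible by~$h$, and pack the clusters into the blocks in order of decreasing size. The chain
condition keeps the clusters small. The argument of~\cite{PS} shows that, if the packing fails,
then every block holds at least two weights, and it finishes by comparing the products of the weights and
of the degrees. Both steps break down for clusters: a block may hold just one of them, and a large
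cluster may consist of small weights whose prime factors occur in degrees too small to hold it.
We combine a weighted form of the comparison of products with a count of fractions in a short
interval. Blocks that hold a single weight are handled by at most three further inequalities,
taken at suitable moments of the packing.

The geometric input is collected in~\S\ref{sec:prelim}. The packing theorem is proved
in~\S\ref{sec:weights}. In~\S\ref{sec:proofs} we derive the results stated above and give
the examples.

\subsection*{Conventions and notation}
The ground field is $\CC$. The symbol $a^{(n)}$ stands for $a$ repeated $n$ times, and $\#I$ is the
cardinality of~$I$. The number $\mathbf 1_{\mathcal P}$ is $1$ if the statement $\mathcal P$ is true
and $0$ otherwise. We write $\langle z_i\mid i\in I\rangle$ for the additive semigroup generated by
the numbers~$z_i$.

\section{Preliminaries}\label{sec:prelim}

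Our reference for weighted projective spaces is~\cite{IF}. A weighted complete intersection
$X\subset\PP$ is a subvariety, always of positive dimension, whose ideal is generated by a regular
sequence of forms $f_1,\ldots,f_k$ of degrees $d_1,\ldots,d_k$. It is \emph{quasi-smooth} if its affine
cone is smooth away from the vertex. It is \emph{well formed} if no prime divides $N$ of the weights
and $X\cap\Sing\PP$ has codimension at least two in~$X$.

In this situation $\Sing\PP$ is the set of points with $r(P)>1$, and $\OO_\PP(d)$ is invertible at
$P$ exactly when $r(P)$ divides~$d$. If $X$ is locally Cartier, then by adjunction it is Gorenstein with
$\omega_X\cong\OO_X(-i_X)$. So $X$ is Fano when $i_X>0$ and Calabi--Yau when $i_X=0$. Here these
words mean only that $\omega_X$ is anti-ample or trivial.

The following observation is made for $h(X)=1$ in~\cite{Ovc} and~\cite{PS}.

\begin{proposition}\label{prop:semigroup}
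Let $I\subset\{0,\ldots,N\}$ be a nonempty set such that $\gcd(a_i\mid i\in I)$ does not divide
$h(X)$. Then $d_j\in\langle a_i\mid i\in I\rangle$ for at least $\#I$ values of~$j$.
\end{proposition}

\begin{proof}
Let $\PP_I$ be the subspace on which all coordinates outside $I$ vanish. For $P\in\PP_I$ the number
$r(P)$ does not divide $h(X)$, so $X$ misses $\PP_I$. As $\PP_I$ has dimension $\#I-1$, at least $\#I$
of the forms $f_j$ are nonzero on it. Each of them has a monomial in the variables indexed by~$I$.
\end{proof}

\begin{proposition}\label{prop:chain}
Suppose that $X$ is quasi-smooth and locally Cartier, and that the numbers $r(P)$, $P\in X$, form a
chain. Then the numbers $\gcd(a_i,h(X))$ belong to this chain.
\end{proposition}

\begin{proof}
Put $h=h(X)$. The stabilizer in $\CC^*$ of a point of the affine cone lying over $P\in X$ is
$\mu_{r(P)}\subset\mu_h$. By the chain condition, some nonzero point $z$ of the cone has stabilizer
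$\mu_h$. This settles the case $h\mid a_i$, so let $h\nmid a_i$. The differentials of the $f_j$ at $z$
are $\mu_h$-invariant, and therefore the $i$-th coordinate vector is tangent to the cone at~$z$. Its
stabilizer in $\mu_h$ has order $\gcd(a_i,h)$. A finite group action can be linearized analytically
near a smooth fixed point, so some points of the cone near $z$ have the same stabilizer.
\end{proof}

\section{Fractional weights and degrees}\label{sec:weights}

In this section we work with the weights and degrees divided by~$h$. We are given finitely many
positive rational numbers $\ell_i=b_i/m_i$, written in lowest terms, and positive integers
$c_1,\ldots,c_k$, called \emph{capacities}. The \emph{size} of a set $I$ of indices is
$\ell(I)=\sum_{i\in I}\ell_i$. To \emph{pack} some disjoint sets means to distribute them among $k$
blocks so that the total size in the $j$-th block is at most~$c_j$.

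\begin{theorem}\label{thm:packing}
Suppose that $\sum\ell_i$ is an integer, that the denominators $m_i$ form a chain, and that
$\ell_i\ne c_j$ for all $i,j$. Assume also the following.
\begin{enumerate}
\item[(R)] If an integer $q\ge2$ divides $b_i$ for all $i$ in a set $I$, then for at least $\#I$
values of $j$ the capacity $c_j$ is divisible by $q$ and lies in $\langle\ell_i\mid i\in I\rangle$.
\end{enumerate}
Then the indices can be partitioned into sets of integral size in such a way that all the sets of
size at least $2$ can be packed.
\end{theorem}

We keep these hypotheses throughout the section, and begin with five lemmas. The first one is the
standard bound on the cross number $\sum 1/m_i$ of a zero-sum sequence. For cyclic groups of
prime power order it goes back to Krause~\cite{Kra}.

\begin{lemma}\label{lem:zero-sum}
If $\sum_{i\in I}1/m_i\ge1$, then $I$ has a nonempty subset $I'$ of integral size with
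$\sum_{i\in I'}1/m_i\le1$.
\end{lemma}

\begin{proof}
Adjoin $1$ to the chain of denominators. Consider families of disjoint nonempty sets $C\subset I$,
each labelled by an element $m$ of the chain with $m\ell(C)\in\ZZ$ and $\sum_{i\in C}1/m_i\le1/m$,
such that the inverses of the labels add up to at least~$1$. The sets $\{i\}$ with labels $m_i$ form
such a family.

Suppose that the largest label is $m>1$. Let $m'$ precede it in the chain, and put $e=m/m'$. Among any
$e$ integers there are some whose sum is divisible by~$e$. So among any $e$ sets labelled $m$
there are some whose union can be labelled~$m'$. We may thus replace the $n$ sets labelled $m$ by
$\lfloor n/e\rfloor$ sets labelled~$m'$. This rounds the sum of the inverse labels down to a multiple
of $1/m'$, so the sum is still at least~$1$. Eventually we obtain a set labelled~$1$.
\end{proof}

Choose a nonempty set of indices with the smallest possible integral size, remove it, and repeat
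until no indices are left. We call the resulting sets \emph{clusters}. No nonempty proper subset of a
cluster has integral size. A cluster is \emph{simple} if it consists of one index, which then has
$m_i=1$. Otherwise it is \emph{compound}, and all its indices have $m_i\ge2$.

\begin{lemma}\label{lem:clusters}
Let $t\ge2$ be an integer, and let $U$ be the union of the clusters of size at least~$t$.
\begin{enumerate}
\item[(i)] No nonempty subset of $U$ has integral size less than $t$.
\item[(ii)] The set of all $i\in U$ with $b_i<t$ has size less than $t-1$.
\item[(iii)] Every cluster $G$ contains an index with $b_i\ge\ell(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The clusters are chosen in order of non-decreasing size, which gives~(i). The set in~(ii) has
$\sum1/m_i<1$, because otherwise Lemma~\ref{lem:zero-sum} would give a subset of integral size at most
$t-1$. This implies~(ii). By the same lemma $\sum_{i\in G}1/m_i\le1$, which implies~(iii).
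\end{proof}

For an integer $t\ge2$, set
\[
 \theta_t(n)=\Big\lfloor\frac nt\Big\rfloor-\Big\lfloor\frac n{2t}\Big\rfloor
 =\Big\lfloor\frac{n+t}{2t}\Big\rfloor .
\]
This function equals $0$ on $[0,t)$, $1$ on $[t,3t)$, $2$ on $[3t,5t)$, and so on.

\begin{lemma}\label{lem:fractions}
One has $\sum_i\theta_t(b_i)\le\sum_j\theta_t(c_j)$.
\end{lemma}

\begin{proof}
The number $\theta_t(n)$ counts the fractions in $(\frac1{2t},\frac1t]$ whose reduced denominator
divides~$n$. Such a denominator is at least~$2$, so by~(R) it divides at least as many $c_j$ as~$b_i$.
\end{proof}

The next lemma refines the comparison of products used in~\cite{PS}. Put
\[
 v_i=\begin{cases}
 \max\big(\tfrac32b_i,\ \tfrac53b_i-2\big),&\text{if }m_i=1,\\[2pt]
 2\ell_i,&\text{if }m_i>1.
 \end{cases}
\]

\begin{lemma}\label{lem:linear}
\textup{(i)} One has $\sum_{b_i\ge2}\ell_i\le\sum_j(c_j-1)$.

\textup{(ii)} Let $J$ be a set of indices with $b_i\ge3$. If no capacity less than $\tau$ lies in
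$\langle\ell_i\mid i\in J\rangle$, then
\[
 \sum_{i\in J}v_i\le\sum_{c_j\ge\tau}(c_j+1).
\]
\end{lemma}

\begin{proof}
In case (i) let $J$ be the set of all indices with $b_i\ge2$. For a power $q>1$ of a prime $p$, order
the indices $i\in J$ with $q\mid b_i$ by non-increasing~$\ell_i$, and apply (R) to the initial
segments. Any expression for a capacity as a sum of the $\ell_i$ has at least two terms. So we can
match these indices $i$, one after another, with distinct indices $j$ such that $c_j$ is divisible
by~$q$, lies in the semigroup generated by the sizes of the indices in~$J$, and satisfies $c_j\ge2\ell_i$.

Give each $i\in J$ a mass $z_i$, and for each such $q\mid b_i$ send the amount $z_i\log p/\log b_i$
along the corresponding matching. All the mass is sent. A capacity $c$ receives at most one
contribution for each prime power dividing it. Hence it receives in total at most
\begin{equation}\label{eq:received}
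 \log c\cdot\max\{z_i/\log b_i\mid i\in J,\ 2\ell_i\le c\}.
\end{equation}

(i) Take $z_i=\ell_i$. It suffices to show that $c$ receives at most $c-1$. Let $c\ge8$. The function
$x/\log x$ increases for $x\ge3$ and takes equal values at $2$ and~$4$. Since $\ell_i\le\min(b_i,c/2)$,
the quantity~\eqref{eq:received} is at most $\frac c2\cdot\frac{\log c}{\log(c/2)}\le\frac34c$. A prime $c$
receives at most $c/2$, and $c=1$ receives nothing. The capacity $4$ receives at most $2$ through $q=2$
and at most $1$ through $q=4$. The capacity $6$ receives at most $2$ through $q=2$ and at most $3$
through $q=3$.

(ii) Take $z_i=v_i$. Capacities less than $\tau$ receive nothing, so it suffices to show that $c$
receives at most $c+1$. Let $2\ell_i\le c$. If $m_i>1$, then $v_i\le\min(b_i,c)$, and hence
$v_i/\log b_i\le c/\log c$. If $m_i=1$ and $b=b_i\ge4$, then
\[
 \frac{v_i}{\log b}\le\frac{2b+1}{\log 2b}\le\frac{c+1}{\log c}.
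\]
Indeed, $(x+1)/\log x$ increases for $x\ge4$, while the first inequality amounts to
\[
 3b\le(b+2)\log_2b\qquad\text{and}\qquad 5b-6\le(b+9)\log_2b.
\]
The former is clear for $b\ge8$ and is checked directly for $4\le b\le7$. The latter holds even with
$\lfloor\log_2b\rfloor$ in place of $\log_2b$. If $m_i=1$ and $b_i=3$, then $c\ge6$ and
$v_i/\log b_i=9/(2\log3)<8/\log7$. By~\eqref{eq:received}, only the case $c=6$ remains. This capacity
receives at most $9/2$ through $q=3$. A contribution through $q=2$ must come from an index with
$m_i>1$, so it is at most $6\log2/\log6<5/2$.
\end{proof}

Now fix an integer $t\ge3$, write $\theta=\theta_t$, and consider the non-decreasing superadditive function
\[
 \varphi(z)=2z+\frac t3\Big\lfloor\frac{3z}t\Big\rfloor .
\]
For a cluster $G$ of size $w\ge t$, put
\[
 G^+=\{i\in G\mid b_i\ge t,\ \ell_i\ge t/3\},\qquad G^-=\{i\in G\mid b_i<t\},
\]
and define its \emph{value} by
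\[
 V(G)=\sum_{i\in G^+}v_i+t\sum_{i\in G}\theta(b_i)+\varphi\big(\ell(G^-)\big).
\]
For compound $G$, put $\varepsilon(G)=0$ if $2\ell_i\ge w$ for some $i\in G$, and $\varepsilon(G)=1$
otherwise.

\begin{lemma}\label{lem:value}
Let $G$ be a compound cluster of size $w\ge t$, and let $\varepsilon=\varepsilon(G)$. Then
\[
 V(G)\ge w+t+t\Big\lceil\frac w{2t}\Big\rceil
 +\frac{\varepsilon w+t}3\,\mathbf 1_{w>3t/2}+\frac{\varepsilon w+2t}3\,\mathbf 1_{w>3t}.
\]
\end{lemma}

\begin{proof}
Put $x=w/t$ and $x_i=\ell_i/t$, and denote the right hand side by $tQ_\varepsilon$. We have $Q_0\le Q_1$.
The following table shows that $Q_1\le\varphi(w)/t$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
 &1\le x\le\frac32&\frac32<x\le2&2<x\le3&x>3\\ \hline
 Q_0&x+2&x+\frac73&x+\frac{10}3&x+2+\lceil x/2\rceil\\
 Q_1&x+2&\frac43x+\frac73&\frac43x+\frac{10}3&\frac53x+2+\lceil x/2\rceil\\
 \varphi(w)/t\ \ge&2x+1&2x+\frac43&2x+2&2x+1+\lceil x/2\rceil
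\end{array}
\]
An index $i\in G\setminus G^-$ contributes at least $2x_i+e_i$ to $V(G)/t$, where $e_i=\theta(b_i)$ if
$x_i\ge\frac13$, and $e_i=\theta(b_i)-\frac23$ otherwise. In particular, $e_i\ge\frac13$. Call $i$
\emph{exceptional} if $m_i=2$ and $x_i>1$. For all other $i\in G\setminus G^-$ we have
\begin{equation}\label{eq:thirds}
 e_i\ge\tfrac13\lceil3x_i\rceil .
\end{equation}
This is clear for $x_i\le1$. For $x_i>1$ and $m_i\ge3$ it holds because the integer
$\theta(b_i)=\lfloor(m_ix_i+1)/2\rfloor$ is at least $\lfloor x_i+1\rfloor>x_i$. Since
$\lceil\alpha\rceil+\lfloor\beta\rfloor\ge\lfloor\alpha+\beta\rfloor$, any set $S$ with
$G^-\subset S\subset G$ and without exceptional indices contributes at least $\varphi(\ell(S))$
to~$V(G)$. This proves the lemma if $G$ has no exceptional indices.

Otherwise, let $p$ be an exceptional index with the largest $x_p$. Then $e_p=\lfloor x_p+\frac12\rfloor\ge1$.

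Suppose that $2x_p\ge x$. Then $\varepsilon=0$ and $e_p\ge\lceil x/2\rceil-1$. The bound
$V(G)/t\ge2x+e_p$ is therefore sufficient unless $2<x\le3$ and $e_p=1$. In that case $x-x_p>\frac12$,
so either $G\setminus G^-$ has a second index or $\ell(G^-)>t/2$. Either way
$V(G)/t\ge2x+\frac43\ge Q_0$.

Suppose that $2x_p<x$. Two fractions with denominator $2$ have integral sum, so a second index with
$m_i=2$ would make up the whole of $G$ together with~$p$. This would give $2x_p\ge x$. Hence, by the
chain condition, all $i\in G\setminus\{p\}$ have $m_i\ge4$. If $x\le3$, then $x-x_p>1$ gives
$V(G)/t\ge2x+2\ge Q_1$. If $x>3$, use Lemma~\ref{lem:clusters}(iii) to choose $i\in G$ with $b_i\ge w>3t$.
Then $i\ne p$, and $\theta(b_i)\ge\max(2,\,2x_i-\frac12)\ge x_i+\frac23$. So for this $i$
inequality~\eqref{eq:thirds} holds with a margin of at least $\frac23$, while for $p$ it fails by at
most~$\frac23$. Thus again $V(G)\ge\varphi(w)$.
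\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
We place the clusters of size at least $2$ in order of non-increasing size, by the following rules.
\begin{itemize}
\item A compound cluster goes to an empty block of the smallest capacity in which it fits. If it fits
in no empty block, it goes to any block in which it fits.
\item A simple cluster of size $b$ goes to any block of capacity at least $2b$ in which it fits. If
there is none, it goes to an empty block of the smallest capacity in which it fits. In the latter case
the step is called \emph{forced}.
\end{itemize}
A nonempty block in which a cluster of size $b$ fits has capacity at least~$2b$. So the procedure can
only stop at a cluster that fits nowhere. Suppose that it stops at a cluster $G_*$ of size $t\ge2$,
and let $L_j$ be the total size in the $j$-th block at this moment. Then
\begin{equation}\label{eq:full}
 c_j+1\le L_j+t,
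\end{equation}
and the nonempty blocks are exactly those with $c_j\ge t$.

If $t=2$, then Lemma~\ref{lem:clusters}(ii), Lemma~\ref{lem:linear}(i) and~\eqref{eq:full} give
$\sum L_j+2<1+\sum_{b_i\ge2}\ell_i\le1+\sum L_j$, which is absurd. So $t\ge3$.

\smallskip
\emph{Step 1: the main inequality.}
Let $J$ be the union of the sets $G^+$ over the placed clusters and~$G_*$. No capacity less than $t$ lies in
$\langle\ell_i\mid i\in J\rangle$. Indeed, one term is excluded by hypothesis, and three or more terms
add up to at least~$t$. Two terms with different indices are excluded by Lemma~\ref{lem:clusters}(i).
Finally, if $2\ell_i$ is an integer, then $2\ell_i\ge b_i\ge t$.

By Lemma~\ref{lem:clusters}(ii) and superadditivity, the terms $\varphi(\ell(G^-))$ of these clusters
add up to less than $2(t-1)+\frac23t=\frac83t-2$. On the other hand, $V(G_*)\ge\frac83t-2$, by the
definition of $v_i$ if $G_*$ is simple and by Lemma~\ref{lem:value} if it is compound. For each nonempty
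block put
\[
 E^0_j=\sum_{G\text{ in block }j}V(G)-F(c_j),\qquad\text{where }F(c)=c+1+t\,\theta(c).
\]
Adding $t$ times Lemma~\ref{lem:fractions} to Lemma~\ref{lem:linear}(ii), we obtain
\begin{equation}\label{eq:main}
 \sum_jE^0_j<0 .
\end{equation}
We also record that $\theta(c)\le(c+t)/2t$ and~\eqref{eq:full} imply
\begin{equation}\label{eq:cost}
 F(c_j)\le\tfrac32L_j+2t .
\end{equation}

\smallskip
\emph{Step 2: the inequality attached to a forced step.}
Consider a forced step, which puts a simple cluster of size $s$ into a block of capacity~$\gamma$. Let
$\tau-1$ be the largest capacity of a block that is empty just before this step. Then
$s\le\gamma<\tau\le2s$. At that moment every block of capacity at least $\tau$ is nonempty and has
less than $s$ free space. The rule of the smallest empty block gives the following.
\begin{enumerate}
\item[$(*)$] Let a cluster of size $w$ be placed before this step, and let it be compound or placed by a
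forced step. If $w\le\gamma$, then its block has capacity at most~$\gamma$. If $w<\tau$, then its block
has capacity less than~$\tau$.
\end{enumerate}
Let $J'$ be the set of indices with $2\ell_i\ge\tau$ in the clusters placed up to and including this
step. It contains all the simple ones among these clusters. For each block with $c_j\ge t$ put
\[
 E_j=\sum_{i\in J'\text{ in block }j}v_i-(c_j+1)\,\mathbf 1_{c_j\ge\tau}.
\]
Lemma~\ref{lem:linear}(ii) applies to $J'$ and $\tau$, and gives
\begin{equation}\label{eq:forced}
 \sum_jE_j\le0 .
\end{equation}
If $c_j\ge\tau$, then $c_j+1$ is at most $s$ plus the total size in the block just before the step.
Moreover, all clusters placed by then have size at least~$s$. This gives the following estimates, where
(b)--(d) refer to the contents of the block just before the step.
\begin{enumerate}
\item[(a)] If $c_j<\tau$, then $E_j\ge0$. If in addition the block receives a simple cluster at this step
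or earlier, then $E_j\ge\frac32s$.
\item[(b)] If $c_j\ge\tau$ and the block holds a compound cluster, then
$E_j\ge-\sum(\varepsilon(G)\ell(G)+s)$, the sum being over the compound clusters $G$ that it holds.
By $(*)$, all of them have $\ell(G)\ge\tau$.
\item[(c)] If $c_j\ge\tau$ and the block holds at least two clusters, all simple, then $E_j\ge0$.
\item[(d)] If $c_j\ge\tau$ and the block holds just one cluster, which is simple of size $b$, then
$c_j+1\le b+s$ and $E_j\ge\frac32b-c_j-1\ge-\frac s2$. As $c_j<2b$, this cluster was placed by a forced
step, so $b\ge\tau$ by~$(*)$.
\end{enumerate}

\smallskip
\emph{Step 3: the choice of three forced steps.}
Call a block \emph{solitary} if, when the procedure stops, it holds just one cluster, and this cluster is
simple. Let $b$ be its size and $c$ the capacity. Then $c+1\le b+t\le2b$, so the cluster was placed by a
forced step. Say that a solitary block has
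\[
 \text{\emph{type A} if }\ \tfrac32b<c+1\le3t,\qquad\qquad\text{\emph{type B} if }\ b<3t\le c.
\]
Type A implies $b<2t$, and $c\ge3t$ implies $b>2t$. In particular, $c+1\le\frac32b$ for every solitary
block that is not of type~A. We select the following forced steps, omitting those that do not exist. Their
data from Step~2 are denoted by $s_r,\gamma_r,\tau_r,E^r_j$ for $r=1,2,3$.
\begin{enumerate}
\item[(1)] The last step that fills a block of type A. Put $\delta_1=\gamma_1+1-\frac32s_1$.
\item[(2)] The last step that fills a block of type A with $b>\gamma_1$. Put $\delta_2=\frac43(t-\frac12s_2)$.
\item[(3)] The last step that fills a block of type B. Put $\delta_3=t$.
\end{enumerate}
Put $\omega_r=2\delta_r/(3s_r)>0$. For an omitted step, put $\delta_r=\omega_r=0$.

We have $\delta_1\le t-\frac12s_1\le\frac t2$, so $\omega_1\le\frac13$. If step (2) exists, then
$\gamma_1+1\le s_2<2t$, which gives $\delta_1+\delta_2\le\frac13s_2-\frac t6$. Hence in all cases
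\begin{equation}\label{eq:delta}
 \delta_1+\delta_2\le\tfrac t2 .
\end{equation}
Also $\tau_1,\tau_2>\frac32t$, $\tau_3>3t$ and $s_3>2t$. We claim that every nonempty block satisfies
\begin{equation}\label{eq:claim}
 E^0_j+\omega_1E^1_j+\omega_2E^2_j+\omega_3E^3_j\ge0 .
\end{equation}
This contradicts~\eqref{eq:main} and~\eqref{eq:forced}, so it will complete the proof.

\smallskip
\emph{Step 4: solitary blocks.}
Keep the notation $b,c$. By (a) and (d), for $r\ge1$ we have $E^r_j\ge\min(0,\frac32b-c-1)$. Moreover,
\[
 E^0_j\ge\tfrac32b-c-1-t\big(\theta(c)-\theta(b)\big).
\]
Suppose that the block is not of type A, so that $E^r_j\ge0$ for $r\ge1$. If $c<3t$, then $E^0_j\ge0$.
If $b\ge3t$, then the cluster has value at least $\frac32b+2t$, and $E^0_j\ge0$ by~\eqref{eq:cost}. In the
remaining case the block has type~B, and $E^0_j\ge-t$. Since $b<3t\le\gamma_3$, property $(*)$ gives
$c\le\gamma_3$, and then $\omega_3E^3_j\ge t$ by~(a).

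Suppose that the block has type A. Then $E^0_j\ge\frac32b-c-1$, and $E^3_j\ge0$ by~(a). If
$b\le\gamma_1$, then $c\le\gamma_1$ by~$(*)$. So $E^0_j\ge-\delta_1$ and $\omega_1E^1_j\ge\delta_1$, while
$E^2_j\ge0$ because $c<s_2$. If $b>\gamma_1$, then step (2) exists, $b\ge s_2$, and
\[
 E^0_j+\omega_1E^1_j\ge-\tfrac43\big(c+1-\tfrac32b\big)\ge-\tfrac43\big(t-\tfrac12b\big)\ge-\delta_2 .
\]
Here $s_2\ge\gamma_1+1>\frac32t$, so $\gamma_2+1>\frac94t$ and $\gamma_2\ge2t>b$. By $(*)$ we get
$c\le\gamma_2$, and hence $\omega_2E^2_j\ge\delta_2$. Thus~\eqref{eq:claim} holds for solitary blocks.

\smallskip
\emph{Step 5: the other blocks.}
A compound cluster of size $w$ enters estimate (b) for the $r$-th step only if $w\ge\tau_r$, and it then
accounts for the amount $\omega_r(\varepsilon w+s_r)=\frac23\delta_r(\varepsilon w/s_r+1)$.
By~\eqref{eq:delta} and the bounds following it, these amounts add up to at most the last two terms in
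Lemma~\ref{lem:value}. Let $E'_j$ be defined like $E^0_j$, but with the value of each compound cluster
replaced by $w+t+t\lceil w/2t\rceil$. Then the left hand side of~\eqref{eq:claim} is at least $E'_j$ if
case (d) occurs for none of the selected steps. In general it is at least
\[
 E'_j-\sum_r\tfrac12\omega_rs_r=E'_j-\tfrac13(\delta_1+\delta_2+\delta_3)\ge E'_j-\tfrac t2 .
\]

If the block holds one cluster, then this cluster is compound, case (d) does not occur, and $E'_j\ge0$
by~\eqref{eq:full}. Suppose that it holds at least two. A cluster of size $w$ contributes at least
$\frac32w+t$ to~$E'_j$, so $E'_j\ge0$ by~\eqref{eq:cost}. It remains to show that $E'_j\ge\frac t2$ if case
(d) occurs for some~$r$, with a cluster of size $b\ge\tau_r$. If $b\ge3t$, then this cluster contributes at
least $\frac32b+2t$, so $E'_j\ge t$. If $b<3t$, then $r\ne3$, so $s_r<2t$ and $c_j+1\le b+s_r<5t$. Counting
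only the first two clusters in the block, we get
\[
 E'_j\ge\big(\tfrac32b+t\big)+\tfrac52t-(b+s_r+2t)\ge\tfrac32t-\tfrac12s_r\ge\tfrac t2 .
\]
This proves~\eqref{eq:claim}, and with it the theorem.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp} and Corollary~\ref{cor:LG}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (i) obviously implies (iii), and (ii) implies (iii) by Proposition~\ref{prop:chain}. From now on
we use only (iii), the divisibility of $\sum a_i$ and of all $d_j$ by~$h$, the inequality $i_X\ge0$, and the
conclusion of Proposition~\ref{prop:semigroup}.

These properties survive the deletion of a weight $a_p$ together with an equal degree~$d_j$. This needs
checking only for the last one, and only for sets $I\not\ni p$ with $d_j\in\langle a_i\mid i\in I\rangle$.
For such $I$ the set $I\cup\{p\}$ gives the same semigroup and the same greatest common divisor, so this
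semigroup contains at least $\#I+1$ degrees. Setting $I_j=\{p\}$ for each deleted pair, we may assume that
no weight equals a degree.

Put $\ell_i=a_i/h=b_i/m_i$ and $c_j=d_j/h$. The denominators $m_i=h/\gcd(a_i,h)$ form a chain. Let us
check~(R). Suppose that $q\ge2$ divides $b_i$ for all $i$ in a nonempty set~$I$. For each prime $p\mid q$, the
$p$-adic valuations satisfy $\nu_p(\ell_i)\ge\nu_p(q)>0$. So $\gcd(a_i\mid i\in I)$ does not divide~$h$, and at
least $\#I$ capacities lie in $\langle\ell_i\mid i\in I\rangle$. The same inequalities for the valuations show
that these capacities are divisible by~$q$.

Theorem~\ref{thm:packing} now partitions the indices into sets of integral size and packs all of them except
those of size~$1$. The number of sets of size $1$ equals the total free space plus $i_X/h$. We use them to fill
every block exactly, and let $I_0$ be the union of the $i_X/h$ sets that are left.
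\end{proof}

The counterexamples come from minimal zero-sum sequences with cross number greater than one.
When $R$ consists of all divisors of~$h$, the existence of such sequences is part of Krause's
theorem~\cite{Kra}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first construct residues $z_1,\ldots,z_k\in\ZZ/h$, of orders $m_1,\ldots,m_k$, with the following
properties: their sum is zero, no nonempty proper subsum is zero, $\gcd(z_j,h)\in R$ for all~$j$, one of them is
a unit, and $\kappa=\sum1/m_j>1$.

Choose incomparable elements $gv,gu\in R$, where $u,v\ge2$ are coprime, and write $h=guvw$. Take $uw-1$
copies of $gv$ and $v-1$ copies of $\eta gu$, where $\eta$ is a unit to be chosen. Reducing first modulo $gv$ and
then modulo~$h$, we see that no nonempty subsum of this list is zero. The inverses of the orders add up to
\[
 \frac{uw-1}{uw}+\frac{v-1}{vw}=1+\frac1w\Big(1-\frac1u-\frac1v\Big)>1 .
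\]
It remains to append units with sum $\sigma=g(v-(v-1)\eta u)$.

If $g=1$, we choose $\eta$ so that $\sigma$ is a unit, and append~$\sigma$. This is possible, since a prime dividing
$uv(v-1)$ and $h$ never divides $\sigma$, while any other prime factor of $h$ is odd and rules out only one residue
of~$\eta$. If $g>1$, we take $\eta=1$ and write $\sigma$ as a sum of two units if it is even, and of three units if it
is odd. This can be done modulo each prime power, and hence modulo~$h$. No nonempty proper subsum of these units is
divisible by~$g$. In both cases a zero subsum of the completed list contains all the appended units or none of them.
So it or its complement lies in the original list, and is therefore empty.

Let $M$ be large. By the prime number theorem for arithmetic progressions, there are distinct primes $p_j$ with
$M\le p_j<\kappa M$ such that $a_j=hp_j/m_j$ is congruent to $z_j$ modulo~$h$. Then
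$e=n+\sum p_j-\sum a_j/h$ is an integer, and $e\ge kM/2>k$. Define
\[
 X\subset\PP\big(a_1,\ldots,a_k,h^{(e)}\big)\qquad\text{by}\qquad x_j^{m_j}=g_j(y_1,\ldots,y_e),\quad 1\le j\le k,
\]
where the $g_j$ are forms of ordinary degrees $p_j$ defining smooth hypersurfaces with normal crossings in
$\PP^{e-1}$. Then $X$ is quasi-smooth, $d_j=hp_j$, and $i_X=nh$.

At every point $P\in X$ some coordinate $y_i$ is nonzero, so $r(P)$ divides~$h$. Equality holds where all $x_j$
vanish. Thus $h(X)=h$, and $X$ is locally Cartier. One of the $a_j$ is coprime to $h$ and their sum is divisible
by~$h$, so every prime factor of $h$ is coprime to at least two of them. It follows that the ambient space is well
formed, and that $X\cap\Sing\PP$ lies in the union of the loci $x_j=x_{j'}=0$ with $j\ne j'$. These have codimension
two in~$X$, so $X$ is well formed.

In a nef-partition every block has weight divisible by~$h$, so $a_1,\ldots,a_k$ must lie in the same block. But their
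sum is at least $h\kappa M$, which exceeds all $d_j$ and, for large~$M$, also~$i_X$.
\end{proof}

The next three remarks concern the hypotheses of Theorem~\ref{thm:main}. In each of them the equations are general.

\begin{remark}\label{rem:cartier}
The degrees have to be divisible by $h(X)$. Consider the Calabi--Yau variety
\[
 X\subset\PP\big(1^{(12)},61^{(9)},102,102,153\big)
\]
of multidegree $(306,306,306)$. The base locus of $|\OO(306)|$ is $\Pi=\PP(61^{(9)})\cong\PP^8$. Along $\Pi$, the
derivatives of the equations in the variables of weight $1$ form a $3\times12$ matrix of general quintics. Such a
matrix drops rank in codimension~$10$, so nowhere on~$\Pi$. Together with Bertini's theorem, this shows that $X$ is
quasi-smooth. It misses $\PP(102,102,153)$, so it is well formed and $h(X)=61$. The weights $102,102,153$ do not fit
in one block. Reduction modulo $61$ shows that a block containing one or two of them needs at least $21$ weights equal
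to~$1$. So there is no nef-partition.
\end{remark}

\begin{remark}\label{rem:gorenstein}
The sum of the weights has to be divisible by $h(X)$. The Fano fourfold of multidegree $(6,6,6)$ in
$\PP(2^{(5)},3^{(3)})$ is quasi-smooth and well formed, with $h(X)=2$ and $i_X=1$. No set of its weights has sum~$1$.
\end{remark}

\begin{remark}
It is not enough to ask that each $r(P)$ be a prime power. We use the weights $6,10,15$, which also appear in the
example without a strong nef-partition in~\cite{Ovc}. The Calabi--Yau intersection of five hypersurfaces of degree
$30$ in $\PP(1,6^{(4)},10^{(5)},15^{(5)})$ is quasi-smooth, well formed and locally Cartier. Each of its points has at
least six nonzero coordinates, so $r(P)\in\{1,2,3,5\}$. It has no nef-partition, since
$29\notin\langle6,10,15\rangle$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:LG}]
Take the nef-partition from Theorem~\ref{thm:main}, and choose $B\subset I_0$ of total weight~$h$. The Givental model
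is the function $\sum_{i\in I_0}u_i$ on the subvariety of $(\CC^*)^{N+1}$ given by $\prod u_i^{a_i}=1$ and
$\sum_{i\in I_j}u_i=1$ for $1\le j\le k$. We use a variant of the substitutions in~\cite{Prz,DH}.

Choose $p_j\in I_j$ for $1\le j\le k$, and let $T\subset(\CC^*)^{N+1}$ be the subgroup defined by
$\prod z_i^{a_i}=1$ and $z_{p_1}=\ldots=z_{p_k}=1$. A common divisor of the weights $a_i$ with
$i\ne p_1,\ldots,p_k$ divides~$h$, hence all~$d_j$, hence all the weights. So it equals~$1$, and $T$ is a torus of
dimension $N-k$. Put $S_j=\sum_{i\in I_j}z_i$ and $S=\prod_jS_j^{d_j/h}$. The formulas
\[
 u_i=z_i/S_j\ \ (i\in I_j,\ j\ge1),\qquad u_i=z_iS\ \ (i\in B),\qquad u_i=z_i\ \ (i\in I_0\setminus B)
\]
identify the model with the open subset $S\ne0$ of~$T$; the inverse map is found from $S_j=1/u_{p_j}$. The function
becomes the Laurent polynomial
\[
 f=S\sum_{i\in B}z_i+\sum_{i\in I_0\setminus B}z_i .
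\]
Expand $f^r$ in the monomials $\prod z_i^{n_i}$. Their exponents satisfy $\sum_{i\in I_0}n_i=r$ and
$\sum_{i\in I_j}n_i=\frac{d_j}h\sum_{i\in B}n_i$. Such a monomial is constant on $T$ exactly when there is an integer
$s$ with $n_i=sa_i$ for all $i\ne p_1,\ldots,p_k$. In that case also $n_{p_j}=sa_{p_j}$ and $r=i_Xs$. The coefficient
of this monomial is the product of the multinomial coefficients of the blocks $I_0,\ldots,I_k$, which
gives~\eqref{eq:period}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG}
M.~Artebani, P.~Comparin, R.~Guilbot,
\emph{Calabi--Yau complete intersections associated to good pairs of generalized nef partitions},
arXiv:2602.14851.

\bibitem{Bor}
L.~Borisov,
\emph{Towards the mirror symmetry for Calabi--Yau complete intersections in Gorenstein toric Fano varieties},
arXiv:alg-geom/9310001.

\bibitem{DH}
C.~Doran, A.~Harder,
\emph{Toric degenerations and the Laurent polynomials related to Givental's Landau--Ginzburg models},
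arXiv:1502.02079.

\bibitem{Ghi}
M.~Ghirlanda,
\emph{Calabi--Yau complete intersections in fake weighted projective spaces},
arXiv:2602.13057.

\bibitem{Giv}
A.~Givental,
\emph{A mirror theorem for toric complete intersections},
in: Topological field theory, primitive forms and related topics, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

\bibitem{IF}
A.~R.~Iano-Fletcher,
\emph{Working with weighted complete intersections},
in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. 281, 2000, 101--173.

\bibitem{Kra}
U.~Krause,
\emph{A characterization of algebraic number fields with cyclic class group of prime power order},
Math. Z. 186 (1984), 143--148.

\bibitem{Ovc}
M.~Ovcharenko,
\emph{On the existence of nef-partitions for smooth well-formed Fano weighted complete intersections},
arXiv:2306.08611.

\bibitem{PST}
M.~Pizzato, T.~Sano, L.~Tasin,
\emph{Effective nonvanishing for Fano weighted complete intersections},
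Algebra Number Theory 11 (2017), 2369--2395.

\bibitem{Prz}
V.~Przyjalkowski,
\emph{Hori--Vafa mirror models for complete intersections in weighted projective spaces and weak Landau--Ginzburg models},
Cent. Eur. J. Math. 9 (2011), 972--977.

\bibitem{PSbounds}
V.~Przyjalkowski, C.~Shramov,
\emph{Bounds for smooth Fano weighted complete intersections},
arXiv:1611.09556.

\bibitem{PSnef}
V.~Przyjalkowski, C.~Shramov,
\emph{Nef partitions for codimension 2 weighted complete intersections},
arXiv:1702.00431.

\bibitem{PS}
V.~Przyjalkowski, C.~Shramov,
\emph{Existence of weak Landau--Ginzburg models for weighted complete intersections},
arXiv:2610.38727.

\bibitem{Yu}
P.~Yu,
\emph{Effective non-vanishing for quasi-smooth weighted complete intersections},
arXiv:2612.39030.

\end{thebibliography}

\end{document}
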